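\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of isometric rigidity]{A short proof of isometric rigidity for $L^2$-spaces with manifold targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete Riemannian manifold of dimension at least two whose universal cover is irreducible. Lenze proved that the automorphisms of $\Omega$ and the square-integrable families of isometries of $M$ generate all isometries of $L^2(\Omega,M)$. We give a short proof which needs neither the splittings of this space nor the Berger--Simons theorem. It rests on one observation: a rescaled copy of $M$ in $L^2(\Omega,N)$ is a measurable family of rescaled copies of $M$ in $N$. The proof also applies to $L^p(\Omega,M)$ for $1<p<\infty$.
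\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

Given a probability space $(\Omega,\mu)$ and a Riemannian manifold $M$ with distance $d$, let $L^2(\Omega,M)$ be the set of measurable maps $f:\Omega\to M$ whose distance to a point of $M$ is square-integrable. It carries the metric
\[
d_{L^2}(f,g)=\Big(\int_\Omega d^2(f,g)\,d\mu\Big)^{1/2}.
\]
Throughout, manifolds are smooth, connected and without boundary, isometries are surjective, and maps on $\Omega$ are identified if they agree almost everywhere.

Write $\Aut(\Omega)$ for the group of measure-preserving automorphisms of $\Omega$. Write $L^2(\Omega,\Isom(M,N))$ for the set of families $\rho=(\rho_\omega)_{\omega\in\Omega}$ of isometries $M\to N$ such that $\omega\mapsto\rho_\omega(x)$ belongs to $L^2(\Omega,N)$ for every $x\in M$. For $M=N$ this is a group, denoted $L^2(\Omega,\Isom(M))$. There are two evident kinds of isometries:
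\begin{enumerate}
\item $\gamma^\varphi(f):=f\circ\varphi$, for $\varphi\in\Aut(\Omega)$;
\item $\gamma_\rho(f)(\omega):=\rho_\omega(f(\omega))$, for $\rho\in L^2(\Omega,\Isom(M,N))$.
\end{enumerate}
The purpose of this paper is to give a simpler proof of the following theorem of Lenze \cite{Len24}.

\begin{introthm}\label{A}
If $\Omega$ is a standard probability space and $M$ is a complete Riemannian manifold of dimension at least two whose universal cover is irreducible, then
\[
\Isom(L^2(\Omega,M))=L^2(\Omega,\Isom(M))\rtimes\Aut(\Omega).
\]
\end{introthm}

The two companion results of \cite{Len24} follow in a few lines each.

\begin{introthm}\label{B}
Suppose in addition that $\Omega$ has no atoms. Then every factor of a metric product decomposition of $L^2(\Omega,M)$ is a point or a rescaled copy of $L^2(\Omega,M)$.
\end{introthm}

\begin{introthm}\label{C}
Let $\Omega$ be a standard probability space. Among complete Riemannian manifolds with irreducible universal cover, $M$ is determined up to isometry by the metric space $L^2(\Omega,M)$.
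\end{introthm}

Theorems \ref{A}, \ref{B}, \ref{C} and \ref{E} are due to Lenze and carry the same letters as in \cite{Len24}. Our contribution is their proof. It also gives Theorems \ref{A}, \ref{C} and \ref{E} for all exponents $1<p<\infty$, which was left open in \cite{Len24}; see Remark~\ref{p}.

\subsection{General strategy}

The proof in \cite{Len24} goes through the product decompositions of $L^2(\Omega,M)$. It shows that this space has angles, and classifies affine maps from $M^n$ to spaces with angles by means of Lytchak's work on affine images \cite{Lyt12}, the Berger--Simons theorem and the flats of symmetric spaces. The classification is then extended to $L^2(\Omega,M)$ and applied to factor projections. Finally, an isometry is localized with the help of Banach's description of the isometries of $L^1$.

The same plan is followed for certain CAT$(0)$ targets in \cite{Len25}. More recently, Lytchak \cite[Theorem E]{Lyt26} proved that any two splittings of a complete metric space without a line factor have a common refinement. He used this to study isometries between certain $L^2$-products, again by way of their splittings.

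We look instead at maps \emph{into} the $L^2$-space. Call a map a \emph{$\lambda$-dilation} if it multiplies all distances by $\lambda\ge0$.

\begin{introprop}\label{D}
Let $M,N$ be complete Riemannian manifolds, let the universal cover of $M$ be irreducible, and let $\iota:M\to L^2(\Omega,N)$ be a $\kappa$-dilation. Then there are smooth dilations $\rho_\omega:M\to N$, $\omega\in\Omega$, such that for every $x\in M$,
\begin{equation}\label{rep}
\iota(x)(\omega)=\rho_\omega(x)\quad\text{for almost every }\omega.
\end{equation}
Their factors $\lambda(\omega)$ satisfy $\int_\Omega\lambda^2\,d\mu=\kappa^2$.
\end{introprop}

The reason is that $\iota$ is linear in exponential coordinates. This makes the maps $\rho_\omega$ smooth and totally geodesic, so that they pull the metric of $N$ back to a parallel tensor on $M$. Thus holonomy is needed only on $M$ itself, and only through Schur's lemma.

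Given an isometry of $L^2$-spaces, we apply Proposition~\ref{D} to its restriction to the constant maps, which produces $\rho$. We apply it again to the maps that equal a variable point on a fixed set and a base point elsewhere, which produces $\varphi$. Distances to these two-valued maps determine every element of $L^2(\Omega,M)$, and we arrive at the general form of Theorem~\ref{A}.

\begin{introthm}\label{E}
Let $\Omega$ be a standard probability space, and let $M$ and $N$ both satisfy the hypotheses of Theorem~\ref{A}. The isometries $L^2(\Omega,M)\to L^2(\Omega,N)$ are exactly the maps
\[
\gamma(f)(\omega)=\rho_\omega\big(f(\varphi(\omega))\big),
\]
where $\varphi\in\Aut(\Omega)$ and $\rho\in L^2(\Omega,\Isom(M,N))$.
\end{introthm}

In \cite{Len24} the family is indexed by $\varphi(\omega)$, which amounts to replacing $\rho$ by $\rho\circ\varphi^{-1}$.

Apart from textbook Riemannian geometry, including de Rham's theorem, the only outside input is von Neumann's theorem on measure algebras. Several ideas are borrowed. Lemma~\ref{segments} is a case of a result of Monod \cite[Proposition 44]{Mon06}, and Lemma~\ref{self} is classical \cite[Chapter VI, \S3]{KN63}. Both are also used in \cite{Len24}, and we include their short proofs. The passage from totally geodesic maps to parallel tensors is standard; see Vilms \cite{Vil70}. The dominated convergence argument in Section~\ref{dil} resembles Lenze's proof that angles exist, and he too obtains $\varphi$ from a map of measurable sets. Treating first the canonical copy of the base space, and then the isometries fixing it, is a familiar scheme for Wasserstein spaces \cite{Klo10,BK16}.

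\section{Preliminaries}

\subsection{Measure spaces}

A complete probability space is \emph{standard} if, after null sets are removed, it is isomorphic to $[0,1]$ with the completion of a Borel probability measure; see \cite[Chapter 9]{Bog07}. Atoms are allowed. An \emph{automorphism} is a bijection between two subsets of full measure which is measurable and measure-preserving in both directions. From now on $(\Omega,\mu)$ is standard.

The \emph{measure algebra} $\mathfrak A$ consists of the measurable sets modulo null sets. An automorphism of $\mathfrak A$ is a bijection $\Psi:\mathfrak A\to\mathfrak A$ which preserves the measure and preserves inclusion in both directions. It then also preserves complements and countable unions, as these are determined by the inclusion order.

\begin{theorem}[von Neumann \cite{vN32}; see {\cite[Theorem 2.2]{Wal82}}]\label{vN}
Every automorphism of $\mathfrak A$ has the form $A\mapsto\varphi^{-1}(A)$ with $\varphi\in\Aut(\Omega)$.
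\end{theorem}

\subsection{Geodesics and dilations}

A \emph{segment} in a metric space $X$ is a dilation $[0,1]\to X$. In a Riemannian manifold, the segments are the minimizing geodesics. We use three standard facts.
\begin{enumerate}[(R1)]
\item If $v,w$ are tangent vectors at one point, then
\[
\lim_{t\to0^+}t^{-1}d(\exp tv,\exp tw)=|v-w|.
\]
\item For a smooth map $\rho:M\to N$ the tensor $\nabla d\rho$ is symmetric, and for a geodesic $c$ the acceleration of $\rho\circ c$ is $(\nabla d\rho)(\dot c,\dot c)$. If $\nabla d\rho=0$, then $d\rho$ commutes with parallel transport, so $\rho^*g_N$ is parallel.
\item If $M$ is complete with irreducible universal cover, every parallel symmetric $2$-tensor on $M$ is a constant multiple of $g_M$. Indeed, its eigenspaces are invariant under holonomy, which acts irreducibly by de Rham's theorem.
\end{enumerate}

\begin{lemma}\label{self}
Let $M$ be as in Theorem~\ref{A}. Every smooth dilation $\alpha:M\to M$ is constant or an isometry.
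\end{lemma}

\begin{proof}
Let $\alpha$ have factor $\lambda>0$, so that $\alpha^*g_M=\lambda^2g_M$. Its image is open, and it is complete, hence closed. So $\alpha$ is a diffeomorphism. If $\lambda\ne1$, we may pass to the inverse and assume $\lambda<1$. Then each orbit $\alpha^n(x)$ converges, and the norm of the curvature tensor satisfies $|R|(x)=\lambda^{2n}|R|(\alpha^n(x))\to0$. The universal cover is therefore Euclidean of dimension at least two, contradicting irreducibility.
\end{proof}

\subsection{$L^2$-spaces with manifold targets}\label{L2}

We identify a point of $M$ with the corresponding constant map. This embeds $M$ isometrically in $L^2(\Omega,M)$.

Let $\rho\in L^2(\Omega,\Isom(M,N))$. Since $\rho_\omega(x)$ is measurable in $\omega$ and isometric in $x$, the map $\gamma_\rho$ is well defined and preserves distances. The identity $d(\rho_\omega^{-1}(y),x)=d(y,\rho_\omega(x))$ shows that the inverse family lies in $L^2(\Omega,\Isom(N,M))$. Hence $\gamma_\rho$ is an isometry.

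For $f\in L^2(\Omega,N)$, let $H_f$ be the space of measurable vector fields $V(\omega)\in T_{f(\omega)}N$ with $\|V\|^2:=\int_\Omega|V|^2\,d\mu<\infty$.

\begin{lemma}\label{segments}
Let $N$ be complete and let $(\sigma_t)_{t\in[0,1]}$ be a segment in $L^2(\Omega,N)$ with $\sigma_0=f$. There is $V\in H_f$ such that $\sigma_t=\exp(tV)$ for each $t$, and such that $t\mapsto\exp(tV(\omega))$ is a segment for almost every $\omega$.
\end{lemma}

\begin{proof}
Put $\delta=d(\sigma_0,\sigma_1)\in L^2(\Omega)$. For $0\le s\le t\le1$ we have pointwise
\[
\delta\le d(\sigma_0,\sigma_s)+d(\sigma_s,\sigma_t)+d(\sigma_t,\sigma_1),
\]
and the three summands have norms $s\|\delta\|$, $(t-s)\|\delta\|$ and $(1-t)\|\delta\|$. So equality holds almost everywhere, and it also holds in Minkowski's inequality for this sum. The summands are therefore multiples of $\delta$. In particular, $d(\sigma_s,\sigma_t)=(t-s)\delta$ almost everywhere.

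Outside one null set this holds for all rational $s,t$. There the map $t\mapsto\sigma_t(\omega)$ extends from the rationals to a segment $t\mapsto\exp(tV(\omega))$ with $|V(\omega)|=\delta(\omega)$. The field $V$ is measurable, being the pointwise limit of $k\exp_f^{-1}(\sigma_{1/k})$ as $k\to\infty$. Finally, $\sigma_t$ and $\exp(tV)$ are continuous curves in $L^2(\Omega,N)$ which agree at rational times, hence at all times.
\end{proof}

\section{Dilations into $L^2(\Omega,N)$}\label{dil}

\begin{proof}[Proof of Proposition~\ref{D}]
(i) \emph{There are smooth maps $\rho_\omega$ satisfying \eqref{rep}.}
Fix $q\in M$ and put $f=\iota(q)$. Let $U\subset T_qM$ be an open ball about $0$ of radius less than the injectivity radius at $q$. For $v\in U$ the curve $t\mapsto\iota(\exp tv)$ is a segment. By Lemma~\ref{segments} it equals $\exp(tV_v)$ for some $V_v\in H_f$, and $V_0=0$. For $v,w\in U$ and $0<t\le1$,
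\[
\kappa^2\,\frac{d^2(\exp tv,\exp tw)}{t^2}=\int_\Omega\frac{d^2(\exp tV_v,\exp tV_w)}{t^2}\,d\mu .
\]
The integrand is at most $(|V_v|+|V_w|)^2$. Letting $t\to0$, we obtain from (R1) and dominated convergence that
\[
\|V_v-V_w\|=\kappa\,|v-w|.
\]
The norm of $H_f$ is strictly convex, so all segments in $H_f$ are straight. Hence $v\mapsto V_v$ respects convex combinations, and so it is the restriction of a linear map $T_qM\to H_f$. Choosing representatives for the images of a basis, we get linear maps $L_\omega:T_qM\to T_{f(\omega)}N$ such that, for each $v\in U$, $V_v(\omega)=L_\omega v$ almost everywhere. The formula
\[
\rho_\omega(\exp_q v):=\exp_{f(\omega)}(L_\omega v),\qquad v\in U,
\]
defines smooth maps on the ball $\exp_q(U)$, and \eqref{rep} holds for every $x$ in that ball.

Cover $M$ by countably many such balls, and fix a countable dense set $D\subset M$. By \eqref{rep}, for $\omega$ outside one null set, the maps belonging to any two of the balls agree at all points of $D$ in the overlap. By continuity they agree on the whole overlap, so they fit together to a smooth map $\rho_\omega:M\to N$.

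\smallskip
(ii) \emph{Almost every $\rho_\omega$ is a dilation.}
For each pair $x,y\in D$ choose a segment $c_{xy}$ from $x$ to $y$. Apply Lemma~\ref{segments} to the countably many segments $\iota\circ c_{xy}$. By \eqref{rep}, for almost every $\omega$, each curve $\rho_\omega\circ c_{xy}$ agrees with a segment of $N$ at all rational times, and therefore is a segment. Fix such an $\omega$.

By (R2), $(\nabla d\rho_\omega)(v,v)=0$ for all the vectors $v=\dot c_{xy}(0)$. These are dense in a neighbourhood of the zero section of $TM$, so $\nabla d\rho_\omega=0$. By (R2) and (R3), $\rho_\omega^*g_N=\lambda(\omega)^2g_M$ for a constant $\lambda(\omega)\ge0$. The segment $\rho_\omega\circ c_{xy}$ thus has length $\lambda(\omega)\,d(x,y)$, which means that
\[
d(\rho_\omega(x),\rho_\omega(y))=\lambda(\omega)\,d(x,y).
\]
This holds for all $x,y\in D$, hence for all $x,y\in M$.

On the exceptional null set, take $\rho_\omega$ to be constant. For fixed $x\ne y$, the last formula and \eqref{rep} show that $\lambda$ is measurable and that $\int_\Omega\lambda^2\,d\mu=\kappa^2$.
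\end{proof}

\section{Main argument}

\subsection{Isometric rigidity}

\begin{proof}[Proof of Theorem~\ref{E}]
The maps $\gamma_\rho\circ\gamma^\varphi$ are isometries by Section~\ref{L2}. Conversely, let $\gamma:L^2(\Omega,M)\to L^2(\Omega,N)$ be an isometry.

\smallskip
(i) \emph{We may assume that $N=M$ and that $\gamma$ fixes all constants.}
Apply Proposition~\ref{D} to the restriction of $\gamma$ to the constants. Since $\int_\Omega\lambda^2\,d\mu=1$, there is a smooth dilation $\alpha:M\to N$ with factor at least $1$. In the same way, $\gamma^{-1}$ yields a smooth dilation $\beta:N\to M$ with factor at least $1$. By Lemma~\ref{self}, $\beta\circ\alpha$ is an isometry. Hence $\beta$ is surjective with factor $1$, and we use it to identify $N$ with $M$.

Now apply Proposition~\ref{D} to the restriction of $\gamma$ to the constants once more. By Lemma~\ref{self}, $\lambda$ takes only the values $0$ and $1$. Its square has integral $1$, so almost every $\rho_\omega$ is an isometry. By \eqref{rep}, we have $\rho\in L^2(\Omega,\Isom(M))$ and $\gamma(x)=\gamma_\rho(x)$ for all $x\in M$. We replace $\gamma$ by $\gamma_\rho^{-1}\circ\gamma$. It remains to show that $\gamma=\gamma^\varphi$ for some $\varphi\in\Aut(\Omega)$.

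\smallskip
Fix $o\in M$. For $x\in M$ and $A\in\mathfrak A$, let $x_A$ be the map which equals $x$ on $A$ and $o$ elsewhere.

\smallskip
(ii) \emph{For each $A$ there is a set $B$ with $\mu(B)=\mu(A)$ and $\gamma(x_A)=x_B$ for all $x\in M$.}
The map $x\mapsto\gamma(x_A)$ is a $\sqrt{\mu(A)}$-dilation which sends $o$ to the constant $o$. Apply Proposition~\ref{D} to it. Again $\lambda$ takes only the values $0$ and $1$, so $B:=\{\lambda=1\}$ has measure $\mu(A)$. Outside $B$ the maps $\rho_\omega$ are constant. Thus, for every $x$, we have $\gamma(x_A)=o$ almost everywhere outside $B$. Since $\gamma$ fixes the constant $x$,
\begin{align*}
\mu(A^c)\,d^2(o,x)&=d_{L^2}^2(x_A,x)=d_{L^2}^2(\gamma(x_A),x)\\
&=\mu(B^c)\,d^2(o,x)+\int_Bd^2(\gamma(x_A),x)\,d\mu .
\end{align*}
The last integral must vanish, so $\gamma(x_A)=x_B$.

\smallskip
(iii) \emph{We may assume that $\gamma$ fixes every $x_A$.}
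Write $B=\Psi(A)$. Since $d_{L^2}^2(x_A,x_{A'})=\mu(A\triangle A')\,d^2(o,x)$, the map $\Psi$ preserves $\mu(A\triangle A')$ as well as $\mu(A)$. So it is injective. It preserves inclusion in both directions, because $A\subset A'$ in $\mathfrak A$ exactly when $\mu(A\triangle A')=\mu(A')-\mu(A)$. It is surjective, because (ii) also applies to $\gamma^{-1}$. Theorem~\ref{vN} now gives $\varphi\in\Aut(\Omega)$ with $\Psi(A)=\varphi^{-1}(A)$, that is, $\gamma(x_A)=x_A\circ\varphi$. We replace $\gamma$ by $(\gamma^\varphi)^{-1}\circ\gamma$.

\smallskip
(iv) \emph{Now $\gamma$ is the identity.}
Let $f\in L^2(\Omega,M)$ and $g=\gamma(f)$. The quantity
\[
d_{L^2}^2(f,x_A)-d_{L^2}^2(f,o)=\int_A\big(d^2(f,x)-d^2(f,o)\big)\,d\mu
\]
does not change when $f$ is replaced by $g$. As $A$ is arbitrary, for each $x\in M$ and almost every $\omega$ we have
\[
d^2(f(\omega),x)-d^2(g(\omega),x)=d^2(f(\omega),o)-d^2(g(\omega),o).
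\]
Outside one null set this holds for all $x$ in a countable dense set, hence for all $x\in M$. The right side does not depend on $x$. Taking $x=f(\omega)$ and then $x=g(\omega)$, we find $-d^2(f(\omega),g(\omega))=d^2(f(\omega),g(\omega))$. Therefore $g=f$.
\end{proof}

\subsection{Final arguments}

We record two facts. First, if $\gamma_\rho$ fixes all constants, then $\rho=\id$ almost everywhere, by the separability of $M$. Second, if $\gamma^\varphi$ fixes every $x_A$, then $\varphi=\id$ almost everywhere, because countably many measurable sets separate the points of a subset of full measure.

\begin{proof}[Proof of Theorem~\ref{A}]
By these facts, $\rho\mapsto\gamma_\rho$ and $\varphi\mapsto(\gamma^{\varphi})^{-1}$ embed the two groups in $\Isom(L^2(\Omega,M))$. The images meet trivially, since every $\gamma^\varphi$ fixes the constants. By Theorem~\ref{E} their product is the whole group. The first is normal, since $\gamma^\varphi\gamma_\rho(\gamma^\varphi)^{-1}=\gamma_{\rho\circ\varphi}$.
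\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $X=L^2(\Omega,M)=Y\times\overline Y$. Up to scale, $X\times X$ is the space $L^2(\Omega\times\{1,2\},M)$, where both points of $\{1,2\}$ have mass $1/2$. Let $s$ be the isometry of $X\times X$ which exchanges the $Y$-components of the two entries. It fixes every pair $(f,f)$. In particular it fixes the constants, so Theorem~\ref{E} gives $s=\gamma^\varphi$ with $\varphi\in\Aut(\Omega\times\{1,2\})$. It also fixes the pairs $(x_E,x_E)$ for all $E\in\mathfrak A$, so $\varphi$ preserves the $\Omega$-coordinate almost everywhere.

Let $A=\{\omega:\varphi(\omega,1)=(\omega,2)\}$. The first entry $h$ of $s(f,g)$ equals $g$ on $A$ and $f$ elsewhere. By the definition of $s$, the squared distance between the $Y$-components of $f$ and $g$ is
\[
d_{L^2}^2(f,h)=\int_Ad^2(f,g)\,d\mu .
\]
Hence $Y$ is isometric to $L^2(A,M)$, taken with the restricted measure. If $\mu(A)=0$, this is a point. Otherwise $A$ with its normalized measure is an atomless standard probability space, and any two such spaces are isomorphic \cite[Section 9.4]{Bog07}. So $Y$ is isometric to $L^2(\Omega,M)$ rescaled by $\sqrt{\mu(A)}$.
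\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $L^2(\Omega,M)$ and $L^2(\Omega,N)$ are isometric. Proposition~\ref{D} does not require dimension at least two, and it gives injective smooth dilations $M\to N$ and $N\to M$. Hence $\dim M=\dim N$. If this dimension is at least two, Theorem~\ref{E} applies. A complete one-dimensional manifold is determined by its diameter, and $M$ has the same diameter as $L^2(\Omega,M)$.
\end{proof}

\begin{remark}\label{p}
Proposition~\ref{D} and Theorems~\ref{A}, \ref{C} and \ref{E} hold for $L^p(\Omega,M)$ whenever $1<p<\infty$. In their proofs, replace squares of distances, of lengths of vectors and of dilation factors under and around the integrals by $p$-th powers, and replace $\sqrt{\mu(A)}$ by $\mu(A)^{1/p}$. The exponent enters in only two further places: the equality case of Minkowski's inequality in Lemma~\ref{segments}, and the strict convexity of $H_f$ in Section~\ref{dil}. Both remain valid for $1<p<\infty$. The argument does not cover $p=1$.
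\end{remark}

\end{document}
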